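# A short proof that minimizing movements converge to the nonlocal Minkowski curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambolle, Morini and Ponsiglione proved that limits of the Almgren–Taylor–Wang scheme for a regularized Minkowski content are viscosity solutions of a nonlocal, singular level-set equation. We give a short, self-contained proof. The change in energy under a truncation is estimated one ball at a time, and the area formula turns this estimate into the curvature. A similar estimate with one explicit radial map gives compactness and handles test functions with vanishing gradient. The proof works in every dimension and under weaker assumptions on the regularization.

## 1. Introduction

### The scheme and the equation

Let $d\ge1$, and let $\mu$ be a positive Borel measure on $(0,\rho]$ with mass $M\in(0,\infty)$. Write $B(y,s)$ and $\bar B(y,s)$ for open and closed balls in $\mathbb R^d$, and $\operatorname{osc}=\operatorname{ess\,sup}-\operatorname{ess\,inf}$. Define
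$$
J(v)=\int\!\!\int_{\mathbb R^d}\operatorname{osc}_{B(y,s)}v\;dy\,d\mu(s),\qquad J(F)=J(\chi_F).
$$
The energy $\mathcal E^f$ of [CMP12] is the case $d\mu=-f'(s)\,ds$, where $f$ is Lipschitz, nonincreasing, constant near $0$, and zero at $\rho$.

Fix a time step $h>0$. Suppose that the Borel set $E$ or its complement is bounded, and let $d_E=\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,E^c)$. A *minimizer for $E$* is a set minimizing the functional of [ATW, LS],
$$
G_E(F)=J(F)+\frac1h\int(\chi_F-\chi_E)\,d_E\,dx .
$$
The last integrand equals $\chi_{F\triangle E}\operatorname{dist}(\cdot,\partial E)\ge0$. If $E$ is $\emptyset$ or $\mathbb R^d$, its only minimizer is by convention $E$.

For $u\in C_c(\mathbb R^d)$, let $T_hu$ be the continuous function such that $\{T_hu\ge\lambda\}$ is a minimizer for $\{u\ge\lambda\}$ for a.e. $\lambda$ (see Lemma 1). The scheme of [CMP12] is
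$$
u_h(\cdot,t)=T_h^{\lfloor t/h\rfloor}u_0 .
$$

For $p\ne0$ and symmetric $X$, put $\hat p=p/|p|$, $P=I-\hat p\otimes\hat p$ and $Y=PXP/|p|$. Let $[\,\cdot\,]^+$ denote the positive part of a symmetric matrix. The Hamiltonian, called $F_f$ in [CMP12], is
$$
H(x,p,X,K)=|p|\int\Big(\det[I-sY]^+\,\mathbf 1_{\{B(x-s\hat p,s)\subset K^c\}}-\det[I+sY]^+\,\mathbf 1_{\{B(x+s\hat p,s)\subset K\}}\Big)d\mu(s).
$$

A continuous function $u$ is a *subsolution* if the following holds. Let $0<T<\infty$, let $\varphi\in C(\mathbb R^d\times(0,T))$ be $C^2$ near $z_0=(x_0,t_0)$, and let $u-\varphi$ attain its maximum at $z_0$.

* **(V1)** If $D\varphi(z_0)\neq0$, then
$$\varphi_t(z_0)+H\big(x_0,D\varphi(z_0),D^2\varphi(z_0),\{\varphi(\cdot,t_0)\ge\varphi(z_0)\}\big)\le0 .$$
* **(V2)** If $D\varphi(z_0)=0$ and $\varphi(x,t)=\varphi(z_0)+\varphi_t(z_0)(t-t_0)+o(|x-x_0|^d+|t-t_0|)$, then $\varphi_t(z_0)\le0$.

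Supersolutions are defined with minima, reversed inequalities and strict superlevel sets. Since $H(x,p,X,K)=-H(x,-p,-X,K^c)$, a function $u$ is a *viscosity solution* exactly when $u$ and $-u$ are subsolutions.

Condition (V2) covers every degenerate test function admitted in [CMP12, Definitions 3.2–3.3]. There, following [IS], the remainder is bounded by $g(|x-x_0|)+o(|t-t_0|)$, where $g(0)=0$, $g'(r)c(r)/r\to0$ as $r\to0$, and $c(|p|)\ge|H(x,p,\pm I,K)|$ for all open or closed $K$. Taking $K=\mathbb R^d$ gives $c(r)\ge r^{2-d}\int s^{d-1}d\mu$, so $g(r)=o(r^d)$.

> **Theorem.** Let $u_0\in C_c(\mathbb R^d)$. Every sequence $h\to0$ has a subsequence along which $u_h$ converges locally uniformly on $\mathbb R^d\times[0,\infty)$. Every such limit $u$ is bounded and uniformly continuous, and $u(\cdot,0)=u_0$. If $\mu$ has no atoms, then $u$ is a viscosity solution of
> $$u_t+H\big(x,Du,D^2u,\{u(\cdot,t)\ge u(x,t)\}\big)=0 .$$

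For $d\mu=-f'ds$ this is the main theorem of [CMP12] (Theorem 4.6 in the arXiv version), together with the compactness statement preceding it. Data that are constant outside a compact set are covered by subtracting the constant. That paper also contains a separate well-posedness theorem for smoothed Hamiltonians, which does not apply to $H$. We neither use nor reprove it.

### Previous results

The proof in [CMP12] estimates the volumes of dilated and eroded level sets in normal coordinates, tracking the inner and outer cut distances. It then passes to the limit in four parameters. Compactness and (V2) come from determining the discrete evolution of balls by rearrangement and comparing it with an ODE.

The simplest proof I know in the literature is in the same authors' general theory [CMP15], which also proves uniqueness for this flow and was extended by De Gennaro [DG]. It rests on a subgradient inequality for abstract perimeters. To apply it to $J$, one must show that the curvature is the first variation of $J$ and is continuous under $C^2$ convergence of sets. Nonsmooth level sets are handled by semicontinuous envelopes of the curvature.

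For a single radius, Cagnetti, Morini and Reggiani [CMR] obtain well-posedness and convergence of the scheme in a distributional formulation with measure-valued Cahn–Hoffman fields. Anastasi, Cagnetti and Morini [ACM] describe this theory and extend it to anisotropic energies. These works use a different notion of solution.

### What is new

The contribution is the proof, which has two main ingredients.

1. **An exact truncation inequality (Lemma 4).** It follows from two pointwise inequalities and the area formula. It applies directly to test functions that are merely continuous away from the contact region. It replaces the first variation formula, the normal coordinates, the cut distances and the envelopes.
2. **A direct estimate for balls (Lemma 5).** It gives the time scale $r^d$ needed in (V2), without rearrangement, an Euler–Lagrange equation or an ODE.

Beyond textbook analysis, we use no outside result. In particular, we use the area formula [EG] in the following form. If $U\subset\mathbb R^d$ is open, $\Phi:U\to\mathbb R^d$ is locally Lipschitz and $g\ge0$ is Borel, then
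$$
\int_U g\,|\det D\Phi|\,dx=\int_{\mathbb R^d}\ \sum_{x\in\Phi^{-1}(y)}g(x)\,dy .
$$

**Sources of ideas.** Bungert, Laux and Stinson [BLS, §3] obtain subgradients of a related energy from the maximum and minimum points of a function on balls. They assume a $C^2$ function without critical points and a radius small enough that these points are unique. Lemma 4 avoids these restrictions by using contact sets, as in the Alexandrov–Bakelman–Pucci argument. Cabré [C] used calibrations in a similar spirit to simplify the viscosity theory of nonlocal minimal surfaces. The radial field in Lemma 5 is the usual calibration of a ball for the classical perimeter. Lemma 1 is the standard construction of the scheme, as in [CMP12, CMP15], and the last step is a monotone-scheme argument in the tradition of [BS].

**Notation.** For continuous $v$ and $r\ge0$, put
$$
S_rv(x)=\max_{\bar B(x,r)}v,\qquad S_{-r}v(x)=\min_{\bar B(x,r)}v .
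$$
Then $\operatorname{osc}_{B(y,s)}v=S_sv(y)-S_{-s}v(y)$.

## 2. The scheme

The following two properties hold for the oscillation on each ball, and hence for $J$:
$$
J(v)=\int_{\mathbb R} J(\{v\ge\lambda\})\,d\lambda,\qquad J(F\cap F')+J(F\cup F')\le J(F)+J(F'). \tag{1}
$$

**Lemma 1.** *Let $u\in C_c(\mathbb R^d)$ have modulus of continuity $\omega$. Then $T_hu$ exists, is unique, has compact support and has modulus $\omega$. Moreover, $\min u\le T_hu\le\max u$ and $T_h(-u)=-T_hu$.*

*Proof.* Inclusions involving minimizers are understood up to null sets.

*Minimizers exist.* We have $G_E(E)<\infty$. Extend $G_E$ to functions $g:\mathbb R^d\to[0,1]$ by replacing $\chi_F$ with $g$. The oscillation on a ball is weak-$*$ lower semicontinuous, so $J$ is sequentially so by Fatou's lemma. The second term is a supremum of weak-$*$ continuous integrals over balls. Hence a minimizing $g$ exists. Since $G_E(g)=\int_0^1G_E(\{g\ge\lambda\})\,d\lambda$, some superlevel set of $g$ is a minimizer. Note also that $G_{E^c}(F^c)=G_E(F)$.

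*A minimizer $F$ for a ball is bounded.* Finiteness of $G_E(F)$ gives $|F|<\infty$ and $\int\operatorname{osc}_{B(y,s)}\chi_F\,dy<\infty$ for some $s>0$. If $x$ is a sufficiently distant density point of $F$, this integrand equals $1$ for all $y\in B(x,s)$. So the density points form a bounded set.

*Comparison.* Suppose $E+B(0,\varepsilon)\subset E'$, and let $F,F'$ be minimizers for $E,E'$. Then $F\subset F'$. Indeed, apart from the trivial cases, $d_E-d_{E'}\ge\varepsilon$, so (1) gives
$$
G_E(F\cap F')+G_{E'}(F\cup F')+\frac\varepsilon h|F\setminus F'|\le G_E(F)+G_{E'}(F').
$$

*Construction.* For each rational $q$, choose a minimizer $F_q$ for $\{u\ge q\}$, and set $v(x)=\sup\{q:x\in F_q\}$. Then $\min u\le v\le\max u$. Let $Z$ be a minimizer for a large ball. By comparison, $F_q\subset Z$ for $q>0$ and $F_q\supset Z^c$ for $q<0$. So $v=0$ a.e. outside the bounded set $Z$.

Comparison also gives $F_q+z\subset F_{q'}$ when $q>q'+\omega(|z|)$. Hence $v(\cdot+z)\ge v-\omega(|z|)$ a.e., for each $z$. All mollifications of $v$ therefore have modulus $\omega$, and so does a representative of $v$, which we now fix.

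Finally, let $F$ be any minimizer for $\{u\ge\lambda\}$ or for $\{u>\lambda\}$. Then $F_q\subset F\subset F_{q'}$ for $q>\lambda>q'$, so
$$\{v>\lambda\}\subset F\subset\{v\ge\lambda\}.$$
For all but countably many $\lambda$, these three sets agree a.e. This proves that $v$ is the unique function with the defining property of $T_hu$. Taking complements gives $T_h(-u)=-v$. ∎

From now on, minimality is used only through the next lemma.

**Lemma 2.** *Let $u\in C_c(\mathbb R^d)$ and $v=T_hu$. Let $k$ and $w\ge0$ be bounded Borel functions, with $w$ of bounded support. Suppose that*
$$S_{-hk(x)}u(x)\le v(x)-w(x)\quad\text{whenever } w(x)>0 .$$
*Then $J(v)-J(v-w)\le\int kw\,dx$.*

*Proof.* Put $E_\lambda=\{u\ge\lambda\}$ and $W_\lambda=\{v-w<\lambda\le v\}$. If $x\in W_\lambda$, then $S_{-hk(x)}u(x)<\lambda\le\max u$. Thus $E_\lambda\neq\emptyset,\mathbb R^d$. The ball $\bar B(x,h|k(x)|)$ misses $E_\lambda$ if $k(x)\le0$, and meets $E_\lambda^c$ if $k(x)>0$. In both cases $d_{E_\lambda}(x)\ge-hk(x)$.

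For a.e. $\lambda$, compare the minimizer $\{v\ge\lambda\}$ with $\{v-w\ge\lambda\}=\{v\ge\lambda\}\setminus W_\lambda$. This gives
$$
J(\{v\ge\lambda\})-J(\{v-w\ge\lambda\})\le-\frac1h\int_{W_\lambda}d_{E_\lambda}\,dx\le\int_{W_\lambda}k\,dx .
$$
Integrate in $\lambda$ and use (1). ∎

## 3. The curvature as a difference of Jacobians

Let $\varphi\in C(\mathbb R^d)$. Call $x$ *regular* if $\varphi$ is $C^2$ near $x$ and $D\varphi(x)\ne0$. At regular points, put
$$
\Phi_s(x)=x-s\,\frac{D\varphi(x)}{|D\varphi(x)|}\qquad(s\in\mathbb R).
$$
The Lagrange multiplier rule says:

**(L)** If a regular point $x$ maximizes $\varphi$ on $\bar B(y,s)$, then $y=\Phi_s(x)$. If it minimizes $\varphi$ there, then $y=\Phi_{-s}(x)$.

For $s>0$, define two sets of regular points:
$$
\begin{aligned}
A_s^+&=\{x:\ x\text{ is the only maximum point of }\varphi\text{ on }\bar B(\Phi_s(x),s)\},\\
A_s^-&=\{x:\ x\text{ is a minimum point of }\varphi\text{ on }\bar B(\Phi_{-s}(x),s)\}.
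\end{aligned}
$$
Set
$$
a_s^\pm=\chi_{A_s^\pm}\,|\det D\Phi_{\pm s}|,\qquad \kappa_\varphi=\int(a_s^+-a_s^-)\,d\mu(s).
$$

**Lemma 3.** *(a) Let $\varphi(x,\theta)$ be continuous on $\mathbb R^d\times\Theta$, with $\Theta\subset\mathbb R^m$ open. Let $\Omega$ be an open set on which $\varphi$ is $C^2$ and $D_x\varphi\ne0$. Then $(x,\theta)\mapsto\kappa_{\varphi(\cdot,\theta)}(x)$ is lower semicontinuous on $\Omega$.*

*(b) If $\mu$ has no atoms and $x$ is a regular point of $\varphi\in C(\mathbb R^d)$, then*
$$H\big(x,D\varphi(x),D^2\varphi(x),\{\varphi\ge\varphi(x)\}\big)=|D\varphi(x)|\,\kappa_\varphi(x).$$

*Proof.* (a) The condition $x\in A_s^-$ is closed in $(x,\theta,s)\in\Omega\times(0,\infty)$. We claim that the condition $a_s^+(x)>0$ is open. Granting this, $a_s^+-a_s^-$ is lower semicontinuous. It is also locally bounded in $(x,\theta)$, uniformly for $s\le\rho$, so Fatou's lemma proves (a).

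Suppose $a_s^+(x)>0$ for the parameter $\theta$, and let $(x_n,\theta_n,s_n)\to(x,\theta,s)$. Let $x_n'$ be any maximum point of $\varphi(\cdot,\theta_n)$ on $\bar B(\Phi_{s_n}(x_n,\theta_n),s_n)$. The maximum point on the limit ball is unique, so $x_n'\to x$. By (L),
$$\Phi_{s_n}(x_n',\theta_n)=\Phi_{s_n}(x_n,\theta_n)\quad\text{for large }n.$$
The $C^1$ map $(x,\theta,s)\mapsto(\Phi_s(x,\theta),\theta,s)$ has nonzero Jacobian near the limit point, so it is locally injective. Hence $x_n'=x_n$ for large $n$, which proves the claim.

(b) Put $p=D\varphi(x)$, $X=D^2\varphi(x)$ and $K=\{\varphi\ge\varphi(x)\}$. Then $D\Phi_{\pm s}(x)=I\mp sPX/|p|$. Since $P^2=P$, its determinant equals $\det(I\mp sY)$. If $x\in A_s^\pm$, the second-order condition for an extremum on a sphere gives $I\mp sY\ge0$. So in that case $a_s^\pm(x)=\det[I\mp sY]^+$.

It remains to compare the indicator functions. We have $x\in A_s^-$ exactly when $B(x+s\hat p,s)\subset K$. Also, $x\in A_s^+$ implies $B(x-s\hat p,s)\subset K^c$. This in turn implies $x\in A_\sigma^+$ for all $0<\sigma<s$, because $\bar B(x-\sigma\hat p,\sigma)\setminus\{x\}\subset B(x-s\hat p,s)$. So the two integrands differ for at most one value of $s$. ∎

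**Lemma 4 (truncation inequality).** *Let $v\in C_c(\mathbb R^d)$ and $\varphi\in C(\mathbb R^d)$. Suppose that the support of $w=(v-\varphi)^+$ is a compact set of regular points of $\varphi$. Then*
$$J(v)-J(v-w)\ge\int\kappa_\varphi\,w\,dx .$$

*Proof.* Put $\tilde v=v-w=\min(v,\varphi)$. We claim that, for all $y$ and all $s>0$,
$$
S_sv(y)-S_s\tilde v(y)\ \ge\sum_{\substack{a_s^+(x)>0\\ \Phi_s(x)=y}}w(x),\qquad
S_{-s}v(y)-S_{-s}\tilde v(y)\ \le\sum_{\substack{x\in A_s^-\\ \Phi_{-s}(x)=y}}w(x). \tag{2}
$$

In the first inequality, the left side is nonnegative. The sum has at most one term, coming from the unique maximum point $x$ of $\varphi$ on $\bar B(y,s)$. For this point, $S_sv(y)\ge v(x)$ and $S_s\tilde v(y)\le\varphi(x)$, so the left side is at least $w(x)$.

In the second inequality, suppose the left side is positive. Then $S_{-s}\tilde v(y)=\varphi(x)$, where $x$ is a minimum point of $\varphi$ on $\bar B(y,s)$. So the left side is at most $v(x)-\varphi(x)=w(x)$. In particular $w(x)>0$, so $x$ is regular. By (L), it occurs in the sum.

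Integrating (2) in $y$ with the area formula gives
$$
\int(S_sv-S_s\tilde v)\,dy\ge\int a_s^+w\,dx,\qquad \int(S_{-s}v-S_{-s}\tilde v)\,dy\le\int a_s^-w\,dx .
$$
Subtract and integrate with respect to $\mu$. ∎

## 4. Balls

**Lemma 5.** *For $r>0$, put $c_r=2M(1+\rho/r)^{d-1}$ and $b_r=2M(1+\rho/r)^d$. If $h\le r/b_r$, $R\ge2r$ and $u\in C_c(\mathbb R^d)$, then*
$$S_R(T_hu)\le S_{R+hc_r}u .$$

*Proof.* By translation, it suffices to prove this at the origin. Put
$$v=T_hu,\qquad m=S_{R+hc_r}u(0),\qquad w=(v-m)^+\chi_{B(0,R)} .$$
Let $\gamma=b_r$ on $B(0,r)$ and $\gamma=c_r$ elsewhere. If $w(x)>0$, then $\bar B(x,h\gamma(x))\subset\bar B(0,R+hc_r)$, so $S_{h\gamma(x)}u(x)\le m=v(x)-w(x)$. Lemma 2 with $k=-\gamma$ gives
$$
J(v-w)-J(v)\ge\int\gamma w\,dx. \tag{3}
$$

For an upper bound, let $0<s\le\rho$ and consider the Lipschitz bijection of $\mathbb R^d$
$$\Psi_s(x)=x+\frac{s\,x}{\max(|x|,r)} .$$
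Its Jacobian is $(1+s/r)^d$ for $|x|<r$ and $(1+s/|x|)^{d-1}$ for $|x|>r$. In both cases it is at most $\gamma/(2M)$.

The ball $Q=\bar B(\Psi_s(x),s)$ contains $x$. If $|x|\ge R$, then $Q$ misses $B(0,R)$, so $w=0$ on $Q$. If $|x|<R$, then on $Q$ we have
$$v\ \ge\ v-w\ \ge\ \min\Big(\min_Qv,\ m\Big)\ \ge\ \min_Qv-w(x).$$
In both cases, $\operatorname{osc}_Q(v-w)\le\operatorname{osc}_Qv+w(x)$. Integrate over the centres $y=\Psi_s(x)$, and then in $s$, to get
$$J(v-w)-J(v)\le\frac12\int\gamma w\,dx .$$
Together with (3), this forces $w=0$ a.e. By continuity, $v\le m$ on $\bar B(0,R)$. ∎

## 5. Proof of the theorem

### Compactness

By Lemma 1, $|u_h|\le\max|u_0|$, and every $u_h(\cdot,t)$ has the modulus of continuity $\omega$ of $u_0$. Iterating Lemma 5 gives, for $t,\tau\ge0$ and $h\le r/b_r$,
$$
u_h(x,t+\tau)\le\max\{u_h(y,t):|y-x|\le2r+c_r(\tau+h)\}. \tag{4}
$$
The same holds for $-u_h$, which is the scheme started from $-u_0$. Hence
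$$|u_h(x,t+\tau)-u_h(x,t)|\le\omega\big(2r+c_r(\tau+h)\big).$$
Since $r$ is arbitrary, the functions $u_h$ are asymptotically equicontinuous as $h\to0$. The Arzelà–Ascoli argument gives locally uniformly convergent subsequences. Each limit $u$ is bounded and uniformly continuous, and $u(\cdot,0)=u_0$.

Fix such a limit. By the symmetry $u_0\mapsto-u_0$, it suffices to show that $u$ is a subsolution. Let $\varphi$ be a test function at $z_0=(x_0,t_0)$, normalized so that $u\le\varphi$ and $u(z_0)=\varphi(z_0)$.

### Proof of (V2)

Let $h\to0$ in (4), and then choose $r=\tau^{1/d}\le1$. We have $2r+c_r\tau\le C\tau^{1/d}$, where $C=2+2M(1+\rho)^{d-1}$. For $\varphi$ as in (V2), it follows that, as $\tau\downarrow0$,
$$
\varphi(z_0)=u(z_0)\le\max_{|y-x_0|\le C\tau^{1/d}}\varphi(y,t_0-\tau)=\varphi(z_0)-\tau\varphi_t(z_0)+o(\tau).
$$
So $\varphi_t(z_0)\le0$.

### Proof of (V1)

Let $D\varphi(z_0)\ne0$. By Lemma 3(b), we must show that
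$$
\varphi_t(z_0)+|D\varphi(z_0)|\,\kappa_{\varphi(\cdot,t_0)}(x_0)\le0. \tag{5}
$$
Suppose not. Choose a constant $k<\kappa_{\varphi(\cdot,t_0)}(x_0)$ with $\varphi_t(z_0)+k|D\varphi(z_0)|>0$. Put
$$
\psi(z)=\varphi(z)+\eta|z-z_0|^2-\eta^2,\qquad N=\{z:|z-z_0|^2\le2\eta\}.
$$
Apply Lemma 3(a) to $\psi$ with the parameter $\theta=(t,\eta)$ near $(t_0,0)$. We can fix $\eta>0$ so small that $N\subset\mathbb R^d\times(0,T)$, that $\psi$ is $C^2$ near $N$, and that
$$
D\psi\ne0,\qquad\kappa_{\psi(\cdot,t)}(x)>k,\qquad\psi_t+k|D\psi|>0\qquad\text{at all }(x,t)\in N. \tag{6}
$$

For small $h$ in the subsequence, the following three statements hold.

1. *We have $u_h\le\psi$ on $(\mathbb R^d\times(0,T))\setminus N$.* On this set $\psi-u\ge\eta|z-z_0|^2-\eta^2$, which is at least $\eta^2$ and tends to infinity with $|x|$. The functions $u_h$ are uniformly bounded and converge locally uniformly.

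2. *We have $u_h>\psi$ at $(x_0,h\lfloor t_0/h\rfloor)$,* because $u(z_0)-\psi(z_0)=\eta^2$.

3. *We have $S_{-hk}[\psi(\cdot,t-h)](x)\le\psi(x,t)$ on $N$.* For either sign of $k$, the left side equals $\psi-h(\psi_t+k|D\psi|)+o(h)$ at $(x,t)$, uniformly on $N$. Now use (6).

By statement 2, there is a first time $t\in h\mathbb N\cap(0,T)$ at which
$$w=\big(u_h(\cdot,t)-\psi(\cdot,t)\big)^+$$
is not identically zero. By statement 1, $\operatorname{supp}w\times\{t\}\subset N$. In particular $t>h$ when $h$ is small, so the choice of $t$ gives $u_h(\cdot,t-h)\le\psi(\cdot,t-h)$.

Put $v=u_h(\cdot,t)=T_h[u_h(\cdot,t-h)]$. Wherever $w(x)>0$, statement 3 gives
$$S_{-hk}[u_h(\cdot,t-h)](x)\le\psi(x,t)=v(x)-w(x).$$
Lemmas 4 and 2 now yield
$$
\int\kappa_{\psi(\cdot,t)}\,w\,dx\ \le\ J(v)-J(v-w)\ \le\ k\int w\,dx .
$$
This contradicts (6), since $w$ is continuous, nonnegative and not identically zero. Hence (5) holds, and the theorem is proved. ∎

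**Remark.** The absence of atoms was used only in Lemma 3(b). For every $\mu$, each limit $u$ and its negative satisfy (V2) and (5). This includes the unregularized Minkowski content, $\mu=\delta_\rho/(2\rho)$. We make no uniqueness claim for that formulation.
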